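\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[defn]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tsb}{\mathcal{T}^{sb}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\gen}[1]{\overline{\langle G\rangle}^{#1}}
\newcommand{\Mod}{\mbox{\rm -Mod}}
\newcommand{\Proj}{\mbox{\rm -Proj}}

\begin{document}

\begin{center}
{\Large\bf Bounded $t$-structures and strongly bounded objects:\\[3pt] a short proof without finitistic dimension}
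\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: Primary 18G80; Secondary 16E10, 16E35.}
\footnotetext{Keywords: Bounded $t$-structure; global dimension; strongly bounded object; weak approximation.}}

\begin{abstract}
Let $\T$ be a weakly approximable triangulated category with a bounded compact generator. H.~Chen, X.~Chen and J.~Zhang proved that all bounded $t$-structures on the category $\T^b$ of bounded objects are equivalent. When $\T$ has finite strong finitistic dimension, they also proved that no proper triangulated subcategory of $\T^b$ containing the strongly bounded objects has a bounded $t$-structure. We obtain both statements from one short argument, which does not need the finiteness hypothesis. As a consequence, the homotopy category of bounded complexes of projective modules over an arbitrary ring has a bounded $t$-structure exactly when the ring has finite global dimension.
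\end{abstract}

\section{Introduction}\label{s1}

A bounded $t$-structure, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, builds every object of a triangulated category from finitely many shifted objects of an abelian category. Its existence is often a form of regularity. Antieau, Gepner and Heller \cite{AGH19} conjectured that the perfect complexes on a finite-dimensional noetherian scheme carry a bounded $t$-structure only if the scheme is regular. Smith \cite{S22} settled the affine case and Neeman \cite{N24} the general one. Biswas, H.~Chen, Manali Rahul, Parker and Zheng \cite{BCRPZ24} then extended the result to essentially small triangulated categories whose opposites have finite finitistic dimension. This note concerns a recent counterpart, due to H.~Chen, X.~Chen and Zhang \cite{CCZ26}, in which compact objects are replaced by the \emph{strongly bounded} objects of Neeman \cite{N25}.

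Let $\T$ be a triangulated category with coproducts and a compact generator $G$, and let $(\T^{\le0},\T^{\ge1})$ be the $t$-structure generated by $G$. For $a\le b$, write $\gen{[a,b]}$ for the closure of $\{G[-i]\mid a\le i\le b\}$ under coproducts, direct summands and extensions. Two triangulated subcategories of $\T$ will concern us; neither depends on $G$.

\smallskip
$\bullet$ \emph{Bounded objects}: $\T^b:=\bigcup_{n\ge0}(\T^{\le n}\cap\T^{\ge-n})$.

\smallskip
$\bullet$ \emph{Strongly bounded objects}: $\Tsb:=\bigcup_{n\ge0}\gen{[-n,n]}$.

\smallskip
\noindent The generator $G$ is called \emph{bounded} if $\Hom_\T(G,G[i])=0$ for $i\ll0$. The model example is the derived category $\T=\mathscr{D}(R\Mod)$ of a ring $R$, with $G=R$. It is weakly approximable (Definition~\ref{wa}), $\T^b$ is $\mathscr{D}^b(R\Mod)$, and $\Tsb$ is the homotopy category $\mathscr{K}^b(R\Proj)$ of bounded complexes of projective modules.

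In the terminology of \cite[Definition 1.2]{CCZ26}, $\T$ has \emph{finite strong finitistic dimension} if, for some integer $m$, every $X\in\Tsb$ with $\Hom_\T(X,G[i])=0$ for all $i<0$ lies in $\bigcup_{n\le m}\gen{[n,m]}$. The main theorem of that paper is the following.

\begin{thm}{\rm\cite[Theorem 1.4]{CCZ26}}\label{old}
Assume that $\T$ is weakly approximable and has a bounded compact generator.

$(1)$ The category $\T^b$ has exactly one equivalence class of bounded $t$-structures.

$(2)$ If $\T$ has finite strong finitistic dimension, then there is no bounded $t$-structure on a full triangulated subcategory $\U$ with $\Tsb\subseteq\U\subsetneq\T^b$. In particular, $\Tsb$ then has a bounded $t$-structure if and only if $\Tsb=\T^b$.
\end{thm}

In \cite{CCZ26}, part $(1)$ is proved with the Brown--Comenetz dual of $G$. Part $(2)$ is proved by writing bounded objects as homotopy colimits of approximating systems, lifting a $t$-structure from $\U$ to $\T^b$ along these colimits, and applying the finiteness hypothesis to the lifted $t$-structure. We prove both parts at once, without any of these constructions, in the following stronger form.

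\begin{thm}\label{main}
Assume that $\T$ is weakly approximable and has a bounded compact generator. Let $\U$ be a full triangulated subcategory with $\Tsb\subseteq\U\subseteq\T^b$, equipped with a bounded $t$-structure. Then $\U=\T^b$, and the $t$-structure is equivalent to $(\T^{\le0}\cap\T^b,\T^{\ge1}\cap\T^b)$.

Consequently, both parts of Theorem~{\rm\ref{old}} hold with no assumption on the strong finitistic dimension.
\end{thm}

The hypothesis that has been removed can fail even for commutative rings (Example~\ref{ex}). The next corollary was obtained in \cite[Corollaries 1.5(1) and 4.9]{CCZ26} for Gorenstein Artin algebras and for certain algebras glued from them.

\begin{cor}\label{ring}
For any ring $R$, the category $\mathscr{K}^b(R\Proj)$ has a bounded $t$-structure if and only if $R$ has finite left global dimension.
\end{cor}

The outline of the proof goes back to Neeman \cite{N24}: first compare the unknown $t$-structure with the one generated by $G$, and then use approximation to show that the subcategory contains all the expected objects. The easy half of the comparison, formula \eqref{N} below, appears in similar forms in \cite{N24,BCRPZ24,CCZ26}. The other half is where those papers need finite dimension. We use instead that $\gen{[a,b]}$ is closed under coproducts, so that a bound valid for each of its objects is valid uniformly. This is the classical trick which shows that a ring has finite global dimension once each of its modules has finite projective dimension. The new point is to apply it to the truncation functor of the unknown $t$-structure, and then to reduce every object of the aisle to a single fixed interval $[a,b]$.

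\emph{Structure of the paper:} Section~\ref{s2} collects the standard facts that we need. Section~\ref{s3} proves Theorem~\ref{main}, using no result of \cite{CCZ26}. Section~\ref{s4} treats rings.

\section{Preliminaries}\label{s2}

All subcategories are full and closed under isomorphisms. For subcategories $\mathcal X,\mathcal Y$ of $\T$, we write $\mathcal X^\perp$ for the subcategory of objects $N\in\T$ with $\Hom_\T(\mathcal X,N)=0$. We write $\mathcal X*\mathcal Y$ for the subcategory of objects $E$ that fit into a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. The operation $*$ is associative by the octahedral axiom.

\subsection{Bounded $t$-structures}

Let $(\U^{\le0},\U^{\ge1})$ be a $t$-structure on a triangulated category $\U$, and put $\U^{\le n}:=\U^{\le0}[-n]$ and $\U^{\ge n+1}:=\U^{\ge1}[-n]$. We use two facts from \cite[Section 1.3]{BBD}. First, $\U^{\le n}$ and $\U^{\ge n+1}$ are each other's orthogonals in $\U$, so both are closed under extensions and retracts. Second, every $W\in\U$ has a \emph{truncation triangle}
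\[
V\lra W\lra\tau W\lra V[1],\qquad V\in\U^{\le-1},\quad \tau W\in\U^{\ge0},
\]
which is unique up to isomorphism, and $\tau\colon\U\to\U^{\ge0}$ is a functor.

The $t$-structure is \emph{bounded} if each object of $\U$ lies in $\U^{\le n}\cap\U^{\ge-n}$ for some $n$. Two $t$-structures on $\U$ are \emph{equivalent} if $\U_1^{\ge n}\subseteq\U_2^{\ge0}\subseteq\U_1^{\ge-n}$ for some $n\ge0$.

If $\T$ has coproducts and $G\in\T$ is compact, then by \cite[Theorem A.1]{AJS03} there is a $t$-structure on $\T$, said to be \emph{generated by} $G$, with
\[
\T^{\le0}=\gen{(-\infty,0]}\qquad\mbox{and}\qquad \T^{\ge0}=\{G[i]\mid i\ge1\}^\perp .
\]
Its truncations preserve $\T^b$, so it restricts to a bounded $t$-structure on $\T^b$. Both halves are closed under coproducts, the second because $G$ is compact. If $G$ is bounded, then $G\in\T^{\le0}\cap\T^{\ge-r}$ for some $r$. Hence $\gen{[a,b]}\subseteq\T^{\le b}\cap\T^{\ge a-r}$, and so $\Tsb\subseteq\T^b$.

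\subsection{Weak approximation}

\begin{defn}{\rm\cite[Definition 1.25]{N18}}\label{wa}
A triangulated category $\T$ with coproducts is \emph{weakly approximable} if one can choose a compact generator $G$, a $t$-structure $(\T^{\le0},\T^{\ge1})$ and an integer $A>0$ so that

$(1)$ $G[A]\in\T^{\le0}$ and $\Hom_\T(G[-A],\T^{\le0})=0$;

$(2)$ $\T^{\le0}\subseteq\gen{[-A,A]}*\T^{\le-1}$.
\end{defn}

In a weakly approximable category these conditions hold, with a suitable $A$, for \emph{every} compact generator $G$ and the $t$-structure that it generates \cite[Facts 1.26]{N18}. From now on $\T$ is weakly approximable, $G$ is a bounded compact generator, $(\T^{\le0},\T^{\ge1})$ is generated by $G$, and $A$ is such an integer. Set
\[
\cP:=\gen{[-A,A]},\qquad \cP_{a,b}:=\cP[-b]*\cP[-b+1]*\cdots*\cP[-a-1]\quad\mbox{for } a<b.
\]
The next lemma is a form of \cite[Corollary 3.2]{N18}. For a ring, it corresponds to cutting a projective resolution between degrees $a$ and $a+1$.

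\begin{lem}\label{approx}
For $a<b$, we have $\T^{\le b}\subseteq\cP_{a,b}*\T^{\le a}$ and $\cP_{a,b}\subseteq\gen{[a+1-A,\,b+A]}\subseteq\Tsb$.
\end{lem}

\begin{proof}
Shifting Definition~\ref{wa}(2) gives $\T^{\le i}\subseteq\cP[-i]*\T^{\le i-1}$. Apply this for $i=b,b-1,\dots,a+1$. The second assertion holds because $\cP[-i]=\gen{[i-A,\,i+A]}$.
\end{proof}

\section{Existence and uniqueness of bounded $t$-structures}\label{s3}

In this section, $\U$ is a triangulated subcategory with $\Tsb\subseteq\U\subseteq\T^b$, and $(\U^{\le0},\U^{\ge1})$ is a bounded $t$-structure on $\U$ with truncation functor $\tau\colon\U\to\U^{\ge0}$. Shifting a $t$-structure does not change its equivalence class, so we may assume that $G\in\U^{\le0}$.

Let $\N:=(\U^{\le-1})^\perp$, the orthogonal being taken in $\T$. Since $G[i]\in\U^{\le-1}$ for all $i\ge1$, we have
\begin{equation}\label{N}
\U^{\ge0}=\U\cap\N\subseteq\N\subseteq\T^{\ge0}.
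\end{equation}

\begin{lem}\label{yoneda}
Let $W\to Y\to Z\to W[1]$ be a triangle in $\T$ with $W\in\U$ and $Z\in\T^{\le-2}$.

$(1)$ If $Y\in\N$, then $\tau W\simeq Y$.

$(2)$ If $Y\in\U$, then $\tau W\simeq\tau Y$.
\end{lem}

\begin{proof}
In the truncation triangle $V\to W\to\tau W\to V[1]$, both $V$ and $V[1]$ lie in $\U^{\le-1}$, so they have no nonzero maps to $\N$. Nor do $Z$ and $Z[-1]$, since they lie in $\T^{\le-1}$ and $\N\subseteq\T^{\ge0}$. Thus there are isomorphisms of functors on $\N$:
\[
\Hom_\T(\tau W,-)\simeq\Hom_\T(W,-)\simeq\Hom_\T(Y,-).
\]
If $Y\in\U$, then likewise $\Hom_\T(Y,-)\simeq\Hom_\T(\tau Y,-)$ on $\N$. As $\tau$ takes its values in $\N$, both claims follow from the Yoneda lemma for $\N$.
\end{proof}

\begin{lem}\label{uniform}
Let $\cC$ be a subcategory of $\U$ that is closed under coproducts in $\T$. Then there is an integer $n\ge0$ such that $C\in\U^{\ge-n}$ and $\tau C\in\T^{\le n}$ for all $C\in\cC$.
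\end{lem}

\begin{proof}
Otherwise, choose for each $n\ge0$ an object $C_n\in\cC$ that violates one of these two conditions, and let $C:=\bigoplus_{n\ge0}C_n\in\cC$. The $t$-structure on $\U$ is bounded and $\tau C\in\U\subseteq\T^b$, so $C\in\U^{\ge-n}$ and $\tau C\in\T^{\le n}$ for some $n$. But $C_n$ is a retract of $C$, and hence $\tau C_n$ is a retract of $\tau C$. So $C_n$ satisfies both conditions, a contradiction.
\end{proof}

The following lemma takes the place of the finiteness hypothesis.

\begin{lem}\label{aisle}
There is an integer $m$ such that $\U^{\le-1}\subseteq\T^{\le m}$.
\end{lem}

\begin{proof}
Lemma~\ref{uniform}, applied to $\cP$, gives $d\ge0$ with $\cP\subseteq\U^{\ge-d}$. Then $\cP[-i]\subseteq\U^{\ge1}$ for $i>d$, and therefore $\cP_{d,b}\subseteq\U^{\ge1}$ for every $b>d$. Applied to $\cW:=\gen{[-1-A,\,d+A]}$, the same lemma gives $n$ with $\tau(\cW)\subseteq\T^{\le n}$. We show that $m:=\max\{n+1,d\}$ works.

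Let $X\in\U^{\le-1}$, and choose $b>d$ with $X\in\T^{\le b}$. Two applications of Lemma~\ref{approx} give triangles
\begin{align*}
&C\lra X\lra Y\lra C[1], && C\in\cP_{d,b}\subseteq\U^{\ge1}, && Y\in\T^{\le d},\\
&W\lra Y\lra Z\lra W[1], && W\in\cP_{-2,d}\subseteq\cW, && Z\in\T^{\le-2}.
\end{align*}
Since $X\in\U^{\le-1}$ and $C[1]\in\U^{\ge0}$, the object $Y$ lies in $\U$, and $X\to Y\to C[1]\to X[1]$ is its truncation triangle. Together with Lemma~\ref{yoneda}(2), this yields
\[
C[1]\simeq\tau Y\simeq\tau W\in\T^{\le n}.
\]
Thus $X$ is an extension of $C\in\T^{\le n+1}$ and $Y\in\T^{\le d}$, and so $X\in\T^{\le m}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Taking orthogonals in Lemma~\ref{aisle}, and recalling \eqref{N}, we obtain
\begin{equation}\label{sandwich}
\T^{\ge m+1}\subseteq\N\subseteq\T^{\ge0}.
\end{equation}
Let $X\in\T^b$. To show that $X\in\U$, we may shift $X$ and assume that $X\in\T^{\ge m+1}\subseteq\N$. By Lemma~\ref{approx}, there is a triangle $W\to X\to Z\to W[1]$ with $W\in\Tsb\subseteq\U$ and $Z\in\T^{\le-2}$. Lemma~\ref{yoneda}(1) gives $X\simeq\tau W\in\U$. Hence $\U=\T^b$. Intersecting \eqref{sandwich} with $\U$ now gives
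\[
\T^{\ge m+1}\cap\T^b\subseteq\U^{\ge0}\subseteq\T^{\ge0}\cap\T^b,
\]
which is the asserted equivalence of $t$-structures.

Finally, $\T^b$ contains $\Tsb$ and carries the bounded $t$-structure $(\T^{\le0}\cap\T^b,\T^{\ge1}\cap\T^b)$. So Theorem~\ref{old}(1) is the case $\U=\T^b$ of what we have proved, and Theorem~\ref{old}(2), without its finiteness hypothesis, follows from the equality $\U=\T^b$. \hfill$\square$

\section{Homotopy categories of projective modules}\label{s4}

We now specialize to $\T=\mathscr{D}(R\Mod)$ and $G=R$, for which the $t$-structure generated by $G$ is the standard one.

\medskip
\noindent{\bf Proof of Corollary~\ref{ring}.}
By Theorem~\ref{main}, $\mathscr{K}^b(R\Proj)$ has a bounded $t$-structure if and only if it equals $\mathscr{D}^b(R\Mod)$, that is, if and only if every left $R$-module has finite projective dimension. This is equivalent to finite left global dimension, because a direct sum of modules of unbounded projective dimensions has infinite projective dimension. \hfill$\square$

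\medskip
The last example shows that Theorem~\ref{main} covers cases that Theorem~\ref{old}(2) does not.

\begin{exam}\label{ex}
Let $R=k[x_1,x_2,\dots]$ be the polynomial ring in countably many variables over a field. Let $K_n$ be the Koszul complex on $x_1,\dots,x_n$, placed in degrees $0,\dots,n$. Its $R$-dual is a free resolution of $R/(x_1,\dots,x_n)$, so $\Hom_\T(K_n,R[i])=0$ for $i\ne0$. On the other hand, $H^n(K_n)\ne0$, so $K_n\notin\T^{\le m}$ when $n>m$. Thus $\T$ does not have finite strong finitistic dimension. Nevertheless, $R$ has infinite global dimension, so Corollary~\ref{ring} shows that $\mathscr{K}^b(R\Proj)$ has no bounded $t$-structure.

Compact objects behave differently: the perfect complexes over this ring carry two inequivalent bounded $t$-structures \cite[Remark 1.10]{BCRPZ24}. The argument of Section~\ref{s3} does not apply to them, because the coproduct in Lemma~\ref{uniform} need not be compact.
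\end{exam}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AJS03} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and M.~J.~Souto Salorio, Construction of $t$-structures and equivalences of derived categories, \emph{Trans. Amer. Math. Soc.} \textbf{355} (2003), 2523--2543.

\bibitem{AGH19} B.~Antieau, D.~Gepner and J.~Heller, $K$-theoretic obstructions to bounded $t$-structures, \emph{Invent. Math.} \textbf{216} (2019), 241--300.

\bibitem{BBD} A.~A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers, \emph{Ast\'erisque} \textbf{100} (1982), 5--171.

\bibitem{BCRPZ24} R.~Biswas, H.~Chen, K.~Manali Rahul, C.~J.~Parker and J.~Zheng, Bounded $t$-structures, finitistic dimensions, and singularity categories of triangulated categories, arXiv:2401.00130.

\bibitem{CCZ26} H.~Chen, X.~Chen and J.~Zhang, Bounded $t$-structures on the category of strongly bounded objects, arXiv:2608.29031.

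\bibitem{N18} A.~Neeman, Triangulated categories with a single compact generator, and two Brown representability theorems, arXiv:1804.02240. (Statements are numbered as in the version cited in \cite{CCZ26}.)

\bibitem{N24} A.~Neeman, Bounded $t$-structures on the category of perfect complexes, \emph{Acta Math.} \textbf{233} (2024), 239--284.

\bibitem{N25} A.~Neeman, Excellent metrics on triangulated categories, and the involutivity of the map taking $\mathcal{S}$ to $\mathfrak{S}(\mathcal{S})^{\rm op}$, arXiv:2505.09120.

\bibitem{S22} H.~Smith, Bounded $t$-structures on the category of perfect complexes over a Noetherian ring of finite Krull dimension, \emph{Adv. Math.} \textbf{399} (2022), 108241.

\end{thebibliography}}

\end{document}
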